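\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CIC}{\mathsf{CIC}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\ST}{\mathsf{S}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\UU}{\mathsf{U}}
\newcommand{\WW}{\mathsf{W}}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\Acc}{\mathsf{Acc}}
\newcommand{\Code}{\mathrm{Code}}
\newcommand{\Val}{\mathcal{A}}
\newcommand{\con}[1]{\mathsf{#1}}
\newcommand{\up}[1]{{\uparrow}_{#1}}
\newcommand{\dn}[1]{{\downarrow}_{#1}}
\newcommand{\at}{\mathbin{@}}
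\newcommand{\two}{\mathbf{2}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sz}{size}
\DeclareMathOperator{\cd}{code}
\DeclareMathOperator{\ap}{ap}
\DeclareMathOperator{\br}{br}

\title{The Strength of Classical Type Theory with Small Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Carneiro has shown that the Calculus of Inductive Constructions with excluded middle proves the
  consistency of $\ZF$, and has asked how strong it is when recursion on accessibility is confined
  to carriers in the lowest universe. We place this theory strictly between two consecutive
  fragments of $\ZFC$. It proves the consistency of the fragment with $\Sigma_1$-Collection
  (Theorem~\ref{thm:lower}), and its own consistency is provable with $\Sigma_2$-Collection
  (Theorem~\ref{thm:upper}). The upper bound allows infinitely many universes with W-types and
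  quotients, equality reflection, and a global choice operator on the lowest universe. It is
  obtained by gluing the set-theoretic semantics to a structure of computable ordinal bounds, and
  it uses no inaccessible cardinals.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

Lean and Rocq combine an impredicative type of propositions with an infinite tower of predicative
universes, and they are often used with classical axioms. The usual consistency proof spends one
inaccessible cardinal on each universe. With choice at every level, this cost cannot be
avoided~\cite{werner,carneiro19}. Three features of the type theory might be responsible for it:
\begin{enumerate}
\item the tower of universes, with their inductive types;
\item choice, which turns existence proofs into data;
\item recursion on accessibility, which turns well-foundedness proofs into data.
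\end{enumerate}

Carneiro recently showed that choice can be dropped. In Lean's type theory with two predicative
universes, excluded middle alone implies $\Con(\ZF)$~\cite[Theorem~1.1]{carneiro26}. His argument
recurses on accessibility over a carrier in the second universe. He points out that the argument
needs so large a carrier, and asks for the strength of the theory in which carriers must lie in the
lowest universe. We show that this theory is much weaker than $\ZF$, and that it stays weak when
choice is added for the lowest universe.

\subsection{The theories}

We call a type \emph{small} when it belongs to the lowest universe $\UU_0$.

\begin{definition}
  $\CIC_0$ is the intensional dependent type theory with the following structure.
  \begin{enumerate}
  \item Universes $\UU_0 : \UU_1 : \cdots$, with lifting operations between them. Each is closed
    under dependent products, dependent sums, W-types, and the finitary inductive types (finite
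    sums, natural numbers, lists, syntax trees). All inductive types eliminate into all universes.
  \item A proof-irrelevant universe $\Prop : \UU_0$, closed under products over arbitrary types. It
    contains falsity and equality, both of which eliminate into all universes.
  \item For $R : A \to A \to \Prop$, the accessibility predicate $\Acc_R : A \to \Prop$ with its
    induction principle. If $A$ is small, then $\Acc_R$ also eliminates into all universes.
  \item Excluded middle for $\Prop$.
  \end{enumerate}
\end{definition}

Our upper bound holds for a considerably larger theory.

\begin{definition}
  $\TT$ extends $\CIC_0$ by
  \begin{enumerate}
  \item equality reflection, hence function extensionality, and propositional extensionality;
  \item cumulativity, $\Prop \subseteq \UU_0 \subseteq \UU_1 \subseteq \cdots$, in place of lifting;
  \item quotients by $\Prop$-valued relations in every universe;
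  \item \emph{small choice}, an operator $\varepsilon : \prod_{A : \UU_0} (\exists a : A.\,\top) \to A$;
  \item the axiom that every type carries a $\Prop$-valued well-ordering.
  \end{enumerate}
  As in Lean, a W-type records the level at which it is formed. We write $\WW_n$ for the former at
  level $n$.
\end{definition}

In $\TT$ the finitary inductive types are definable from booleans and W-types~\cite{dybjer}, and
$\Acc_R$ can be given its impredicative definition.

We measure these theories against the following fragments of $\ZFC$.

\begin{definition}
  For $n \geq 1$, the theory $\ST_n$ consists of Zermelo set theory with Choice, Foundation and full
  Separation; the axioms that $V_\alpha$ exists for every ordinal $\alpha$ and that every set lies
  in some $V_\alpha$; and $\Sigma_n$-Collection.
\end{definition}

The union of the $\ST_n$ is $\ZFC$. The theory $\ST_1$ holds in $V_\kappa$ whenever
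$\kappa = \beth_\kappa$. It proves that well-founded relations have rank functions and that successor
cardinals exist.

\subsection{The strength of small choice}

\begin{theorem}
  \label{thm:main}
  \leavevmode
  \begin{enumerate}
  \item $\ST_2$ proves $\Con(\TT)$. It also proves every sentence of higher-order arithmetic that is
    provable in $\TT$.
  \item $\CIC_0$ proves $\Con(\ST_1)$.
  \end{enumerate}
\end{theorem}

Every theory between $\CIC_0$ and $\TT$ therefore has consistency strength strictly between $\ST_1$
and $\ST_2$. This answers Carneiro's question as precisely as the scale $\ST_n$ permits. We do not
exhibit a set theory equiconsistent with $\CIC_0$. Together with Carneiro's theorem, the result also
tells us exactly which forms of recursion on accessibility yield $\Con(\ZF)$
(Corollary~\ref{cor:dichotomy}).

The closest earlier upper bound is due to Rathjen~\cite{rathjen}. He treats Martin-L\"of type theory
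with one universe, Aczel's type of sets, and an impredicative type of propositions. That theory has
the strength of Zermelo set theory with $V_\tau$ for each $\tau$ below the Bachmann--Howard ordinal.
It has no excluded middle, and its propositions do not eliminate into types. The previous
consistency proofs known to us that cover $\CIC_0$ use inaccessible cardinals.

\subsection{Proof outline}

Section~\ref{sec:idea} explains the design of the model. Section~\ref{sec:programs} introduces a
programming language for ordinal bounds and proves, in $\ST_2$, that some cardinal $\kappa$ is closed
under all terminating programs. Section~\ref{sec:majorants} builds from these programs a set of
\emph{majorants} with a total application operation. Section~\ref{sec:model} constructs the model, in
which $\UU_0$ is $V_\kappa$ and all higher universes fit inside $V_{\kappa^+}$. Section~\ref{sec:strength}
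deduces the upper bound and proves the lower bound.

Sections~\ref{sec:programs}--\ref{sec:model} take place in $\ST_2$.

\section{Bounding via gluing}
\label{sec:idea}

In the standard model, $V_\kappa$ must be closed under products of arbitrary families indexed by its
elements, and this forces $\kappa$ to be inaccessible. The syntax asks for less. It suffices that
$V_\kappa$ be closed under the families which terms can denote. We therefore pair the set-theoretic
meaning of each term with a program that turns a bound on its input into a bound on its output.

This is a gluing construction, that is, a model displayed over the set-theoretic
semantics~\cite{khs}. As in~\cite{coquand}, the predicate on a universe is proof-relevant: a witness
for a type describes the witnesses for its elements. Three requirements shape the construction.

First, bounds cannot inspect propositions. A proposition may quantify over all types, so its truth
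value is far from computable. Every bound will therefore be valid for every element of a small type.
To bound a definition by cases, we take a formal \emph{join} of bounds for all the branches.

Second, bounds must be total. Suppose that a type is defined only under a hypothesis $P$. We must
bound its product over the proofs of $P$ without knowing whether $P$ holds, so the bounding program
has to terminate in either case. Recursion on accessibility over a large carrier violates this
requirement, because its termination depends on a proposition. Over a small carrier, the depth of the
recursion can be bounded in advance.

Third, equal types must have the same bounds, since transport along an equality receives no
information from the proof. We use a single set of majorants for all types. A majorant for a function
records its own domain, and application coerces the argument into that domain.

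Several of these ingredients are familiar. Majorants go back to Howard~\cite{howard}, and totality
on all potential realizers is the idea of Kreisel's modified realizability~\cite{kreisel}. Realizers
that only bound a witness appear in~\cite{ferreira,vdberg}. Our programs are a test-free relative of
Normann's set recursion~\cite{normann}, a form of which is used in~\cite{rathjen}. The inductively
generated codes follow Beeson~\cite{beeson} and Allen~\cite{allen}. The coercions have the form of
reflection and reification in normalization by evaluation~\cite{bs}.

\section{Ordinal programs}
\label{sec:programs}

For ordinals $\alpha$ and $\beta$, let $J(\alpha,\beta)$ be the successor of the cardinality of
$V_{\max(\alpha,\beta)+\omega}$. It is an uncountable cardinal above $\alpha$ and $\beta$.

\begin{definition}
  \emph{Programs} are generated by the grammar
  \[
    M, N ::= x \mid \lambda x.\,M \mid M\,N \mid \alpha \mid \con{jump}(M,N) \mid \con{lub}(M,N),
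  \]
  where $\alpha$ ranges over the ordinals. A \emph{value} is an ordinal constant or a closed
  abstraction. Evaluation of closed programs is given by the following rules.
  \begin{gather*}
    \frac{v \text{ is a value}}{v \Downarrow v}
    \qquad
    \frac{M \Downarrow \lambda x.\,P \quad N \Downarrow v \quad P[v/x] \Downarrow w}{M\,N \Downarrow w}
    \\[1ex]
    \frac{M \Downarrow \alpha \quad N \Downarrow \beta}{\con{jump}(M,N) \Downarrow J(\alpha,\beta)}
    \qquad
    \frac{M \Downarrow \alpha \quad N \Downarrow f \quad f\,\beta \Downarrow \gamma_\beta
      \text{ for all } \beta < \alpha}{\con{lub}(M,N) \Downarrow \sup_{\beta<\alpha} \gamma_\beta}
  \end{gather*}
\end{definition}

Formally, a \emph{derivation} is a set of triples $(M,v,\xi)$, each of which follows by a rule from
triples in the set with a smaller ordinal $\xi$. We write $M \Downarrow v$ when some derivation contains
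a triple $(M,v,\xi)$. Evaluation is deterministic, by induction on $\xi$.

Being a derivation is absolute to each $V_\theta$ with $\theta > \omega$ a limit ordinal. A statement of
the form ``some such $V_\theta$ satisfies $\psi$'' is $\Sigma_2$, so $M \Downarrow v$ is $\Sigma_2$. A union
of derivations is a derivation. Hence $\Sigma_2$-Collection shows that $\Downarrow$ is closed under
the last rule, as it is under the others.

We say that a program is \emph{over} a class $X$ when all its constants lie in $X$.

\begin{definition}
  A limit ordinal $\kappa > 0$ is \emph{closed} if the value of every convergent program over $\kappa$
  is again over $\kappa$.
\end{definition}

The obvious construction of a closed ordinal asks, at each of $\omega$ stages, which programs
converge. This would call for $\Sigma_3$-Collection. However, programs cannot test ordinals. We use
this to show that convergence is determined by a single set.

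Write $M \leq M'$ when $M$ and $M'$ differ only in their constants, and each occurrence of a constant
in $M$ is at most the corresponding one in $M'$. This relation is preserved by substitution. Let
$M^\flat$ be the result of replacing each constant $\alpha$ in $M$ by $\min(\alpha,\omega_1)$.

\begin{lemma}
  \label{lem:monotone}
  If $M \leq M'$ and $M' \Downarrow v'$, then $M \Downarrow v$ for some $v \leq v'$.
\end{lemma}
\begin{proof}
  We use induction on the derivation for $M'$. The cases of values and applications are immediate,
  and $J$ is monotone. In the case of $\con{lub}$, the first two premises give $\alpha \leq \alpha'$ and
  $f \leq f'$. For each $\beta < \alpha$ we have $f\,\beta \leq f'\,\beta$, so $f\,\beta$ evaluates to an ordinal
  $\gamma_\beta \leq \gamma'_\beta$. The supremum of the $\gamma_\beta$ is then at most $v'$.
\end{proof}

\begin{lemma}
  \label{lem:collapse}
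  A closed program $M$ converges if and only if $M^\flat$ converges.
\end{lemma}
\begin{proof}
  One direction is Lemma~\ref{lem:monotone}. For the other, let $X$ be the least class of ordinals
  that contains the constants of $M$ and satisfies the following conditions. Here $N$ ranges over
  closed programs over $X$, $f$ over values over $X$, and $\alpha,\xi$ over $X$.
  \begin{enumerate}
  \item[(a)] If $N \Downarrow v$, then $v$ is over $X$.
  \item[(b)] If $f\,\beta$ fails to evaluate to an ordinal for some $\beta<\alpha$, then the least such
    $\beta$ is in $X$.
  \item[(c)] If $f\,\beta$ evaluates to an ordinal above $\xi$ for some $\beta<\alpha$, then the least such
    $\beta$ is in $X$.
  \end{enumerate}
  These conditions ask for closure under countably many finitary partial operations, which are
  uniformly definable. Thus $X$ is the class of values of finite expressions built from them, and
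  there is a definable partial surjection from $\omega$ onto $X$.

  We do not claim that $X$ is a set. By Separation, however, the ordering of $X$ pulls back to a
  relation on a subset of $\omega$ which is a set, and this relation is well-founded. Its rank function
  gives a definable order isomorphism $\pi$ from $X$ onto a countable ordinal. We apply $\pi$ to
  programs over $X$ by applying it to their constants. Since $\pi(\xi) \leq \min(\xi,\omega_1)$, we have
  $\pi M \leq M^\flat$. It therefore suffices to prove the following claim.
  \[
    \text{If $N$ is over $X$, $\pi N \leq N'$ and $N' \Downarrow v'$, then $N \Downarrow v$ with
    $\pi v \leq v'$.}
  \]
  Note that $v$ is over $X$ by (a). We use induction on the derivation for $N'$.

  Values are immediate, and applications follow by using the induction hypothesis on the three
  premises in turn. For $\con{jump}$, the induction hypothesis shows that both arguments evaluate to
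  ordinals. So $N$ evaluates to an ordinal $v$, and $\pi v < \omega_1 \leq v'$.

  For $\con{lub}$, the arguments of $N$ evaluate to $\alpha$ and $f$, where $\pi\alpha \leq \alpha'$ and
  $\pi f \leq f'$. Let $\beta \in X$ be below $\alpha$. Then $\pi\beta < \alpha'$ and
  $\pi(f\,\beta) \leq f'\,(\pi\beta)$. By the induction hypothesis, $f\,\beta$ evaluates to an ordinal
  $\gamma_\beta$ with $\pi\gamma_\beta \leq v'$. By (b), $f\,\beta$ evaluates to an ordinal $\gamma_\beta$ for
  \emph{every} $\beta < \alpha$. Hence $N$ evaluates to $v = \sup_{\beta<\alpha}\gamma_\beta$. If $\xi \in X$ is below
  $v$, then (c) gives $\beta \in X \cap \alpha$ with $\xi < \gamma_\beta$, so that $\pi\xi < v'$. It follows that
  $\pi v \leq v'$.
\end{proof}

\begin{theorem}
  \label{thm:closed}
  There is a closed ordinal.
\end{theorem}
\begin{proof}
  By Separation, the convergent programs over $\omega_1+1$ form a set $C$. Say that a limit ordinal
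  $\theta > \alpha$ \emph{serves} $\alpha$ if every closed $M$ over $\alpha$ with $M^\flat \in C$ has a
  derivation in $V_\theta$. By Lemma~\ref{lem:collapse} and $\Sigma_2$-Collection, every $\alpha$ is served
  by some $\theta$.

  Put $\kappa_0 = \omega_2$, and let $\kappa_{n+1}$ be the least ordinal that serves $\kappa_n$. The statement
  that $s$ is the sequence $(\kappa_0,\dots,\kappa_n)$ is absolute to every limit level containing $s$ and
  $C$, so it is $\Sigma_2$ in $C$. By induction such a sequence exists for each $n$, and by
  $\Sigma_2$-Collection the ordinal $\kappa = \sup_n \kappa_n$ exists. If $M$ is over $\kappa$ and converges,
  then $M$ is over some $\kappa_n$ and $M^\flat \in C$. Its value is then over $\kappa_{n+1}$.
\end{proof}

\section{Codes and majorants}
\label{sec:majorants}

Fix a closed ordinal $\kappa$. It is closed under $J$, so it is an uncountable cardinal. Let
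$\Val \subseteq V_\kappa$ be the set of values over $\kappa$. It has cardinality $\kappa$, and evaluation gives
it a partial application operation, which we write by juxtaposition. We write $f : X \to Y$ when
$f \in \Val$ and $f\,x$ is defined and in $Y$ for every $x \in X$.

We code tuples, tags and natural numbers by $\lambda$-terms in the usual way, so that programs can build
and inspect them. The sans-serif constructors below are tagged tuples. Recursive definitions are
implemented by the call-by-value fixed point combinator.

An \emph{arity} $I$ is either an ordinal $\alpha < \kappa$ or the symbol $\two$, with a tag saying which.
We put $[\alpha] = \{\beta \mid \beta < \alpha\}$ and $[\two] = \{\con{tt},\con{ff}\}$.

\subsection{Codes}

\begin{definition}
  For each $n \geq 1$ in turn, we generate a set $\Code_n \subseteq \Val$, together with a set
  $[c] \subseteq \Val$ for each of its elements.
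  \begin{enumerate}
  \item $\con{o} \in \Code_n$, and $[\con{o}] = \kappa$.
  \item If $1 \leq m < n$, then $\con{u}_m \in \Code_n$, and $[\con{u}_m] = \Code_m$.
  \item If $c \in \Code_n$ and $b : [c] \to \Code_n$, then $\con{pi}(c,b)$ and $\con{sig}(c,b)$ are in
    $\Code_n$, and
    \begin{align*}
      [\con{pi}(c,b)] &= \{ f \mid f\,x \in [b\,x] \text{ for all } x \in [c] \},\\
      [\con{sig}(c,b)] &= \{ \langle x,y\rangle \mid x \in [c],\ y \in [b\,x] \}.
    \end{align*}
  \item If $I$ is an arity and $b : [I] \to \Code_n$, then $\con{all}(I,b) \in \Code_n$, and
    \[
      [\con{all}(I,b)] = \{ f \mid f\,i \in [b\,i] \text{ for all } i \in [I] \}.
    \]
  \item If $c \in \Code_n$, then $\con{tree}(c) \in \Code_n$. The set $[\con{tree}(c)]$ is the least set $Y$
    containing $\con{leaf}(x)$ for $x \in [c]$, $\con{fork}(I,g)$ for $g : [I] \to Y$, and $\con{node}(g)$
    for $g : [c] \to Y$.
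  \end{enumerate}
  The codes $c$, $b\,x$ and $b\,i$ in clauses (3)--(5) are the \emph{constituents} of the new code.
\end{definition}

Formally, we take the least set of pairs $(c,[c])$ closed under these clauses. By induction, $c$
determines $[c]$, and $\Code_n \subseteq \Code_{n+1}$ with the same sets $[c]$. Let $\Code$ be the union
of the $\Code_n$.

Each code also carries a bound on ranks. Put $\rho(\con{o}) = \kappa$ and
\[
  \rho(\con{u}_m) = \sup\{\rho(c) \mid c \in \Code_m\} + \omega.
\]
For any other code $c$, put $\rho(c) = \mu + \omega$, where $\mu$ is the least ordinal $\geq \kappa$ that bounds
$\rho$ on the constituents of $c$. There are at most $\kappa$ codes, so $\rho(c) < \kappa^+$ for all $c$.

\subsection{Majorants}

\begin{definition}
  The set $D$ of \emph{majorants} is the least subset of $\Val$ that contains
  \begin{enumerate}
  \item $\con{ord}(\alpha)$ for $\alpha < \kappa$, and $\con{ty}(n,c)$ for $c \in \Code_n$;
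  \item $\con{join}(I,g)$ for each arity $I$ and each $g : [I] \to D$;
  \item $\con{fun}(c,g)$ for each $c \in \Code$ and each $g : [c] \to D$.
  \end{enumerate}
  The relation $\sqsubseteq$ is the least preorder on $D$ such that $g\,i \sqsubseteq \con{join}(I,g)$ for all
  $i \in [I]$.
\end{definition}

We write $d \vee e$ for the join of arity $\two$ with components $d$ and $e$, and $\bigvee_{i \in I} M$ for
$\con{join}(I,\lambda i.\,M)$.

By recursion on $D$ we obtain programs $\sz : D \to \kappa$ and $\cd_n : D \to \Code_n$:
\begin{align*}
  \sz(\con{ord}(\alpha)) &= \alpha,\\
  \sz(\con{join}(\alpha,g)) &= \con{lub}(\alpha, \lambda\beta.\,\sz(g\,\beta)),\\
  \sz(\con{join}(\two,g)) &= \con{jump}(\sz(g\,\con{tt}), \sz(g\,\con{ff})),\\
  \cd_n(\con{ty}(n,c)) &= c,\\
  \cd_n(\con{join}(I,g)) &= \con{all}(I, \lambda i.\,\cd_n(g\,i)).
\end{align*}
In the remaining cases $\sz$ returns $0$ and $\cd_n$ returns $\con{o}$. The values of $\sz$ are below
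$\kappa$ because $\kappa$ is closed.

\subsection{Coercion and application}

We next define programs $\up{c}$ and $\dn{c}$ which pass between $[c]$ and $D$. The first is given by
\begin{align*}
  \up{\con{o}}\,\alpha &= \con{ord}(\alpha), &
  \up{\con{pi}(c,b)} f &= \con{fun}(c, \lambda x.\,\up{b\,x}(f\,x)),\\
  \up{\con{u}_m} c &= \con{ty}(m,c), &
  \up{\con{sig}(c,b)} \langle x,y\rangle &= \up{c}\,x \vee \up{b\,x}\,y,\\
  &&\up{\con{all}(I,b)} f &= \textstyle\bigvee_{i \in I} \up{b\,i}(f\,i),
\end{align*}
and, for $w = \con{tree}(c)$, by
\begin{gather*}
  \up{w}\,\con{leaf}(x) = \up{c}\,x,
  \qquad
  \up{w}\,\con{fork}(I,g) = \textstyle\bigvee_{i \in I} \up{w}(g\,i),
  \\
  \up{w}\,\con{node}(g) = \con{fun}(c,\lambda x.\,\up{w}(g\,x)).
\end{gather*}

The second is defined together with application. The program $\ap$ applies each function component of
a majorant to an argument, and passes the result to a further program $F$:
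\[
  \ap(F,\con{fun}(c,g),e) = F\,(g\,(\dn{c}\,e)),
  \qquad
  \ap(F,\con{join}(I,g),e) = \textstyle\bigvee_{i \in I} \ap(F,g\,i,e).
\]
In the remaining cases it returns $\con{ord}(0)$. We put $d \at e = \ap(\mathrm{id},d,e)$ and
\begin{align*}
  \dn{\con{o}}\,d &= \sz(d), &
  \dn{\con{pi}(c,b)}\,d &= \lambda x.\,\dn{b\,x}(d \at \up{c}\,x),\\
  \dn{\con{u}_m} d &= \cd_m(d), &
  \dn{\con{sig}(c,b)}\,d &= \langle \dn{c}\,d,\ \dn{b\,(\dn{c} d)}\,d\rangle,\\
  &&\dn{\con{all}(I,b)}\,d &= \lambda i.\,\dn{b\,i}\,d.
\end{align*}
For $w = \con{tree}(c)$, we let $\dn{w}\,d$ be the binary fork of $\con{leaf}(\dn{c}\,d)$ and $\br_w(d)$, where
\begin{align*}
  \br_w(\con{fun}(c',g)) &= \con{node}\bigl(\lambda x.\,\dn{w}(g\,(\dn{c'}\up{c}\,x))\bigr),\\
  \br_w(\con{join}(I,g)) &= \con{fork}(I,\lambda i.\,\br_w(g\,i)).
\end{align*}
In the remaining cases $\br_w$ returns a fork of arity $0$.

This recursion is not structural, since $\dn{c}\,d$ calls $\dn{c'}$ for codes $c'$ found inside $d$.

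\begin{lemma}
  \label{lem:total}
  For each code $c$ we have $\up{c} : [c] \to D$ and $\dn{c} : D \to [c]$. For all $d,e \in D$ we have
  $d \at e \in D$.
\end{lemma}
\begin{proof}
  The claim about $\up{c}$ follows by induction on $c$, with an inner induction on $[\con{tree}(c)]$.

  Call $c$ \emph{total} if $\dn{c} : D \to [c]$. Let $D^\circ \subseteq D$ be generated by the same clauses as
  $D$, but with $\con{fun}(c,g)$ allowed only for total $c$. Induction on $d$ shows that
  $d \at e \in D^\circ$ whenever $d \in D^\circ$ and $e \in D$.

  We first show, by induction on the code $k$, that
  \begin{equation}
    \label{eq:good}
    \dn{k} : D^\circ \to [k] \quad\text{for every code } k.
  \end{equation}
  The cases $\con{o}$ and $\con{u}_m$ are known. The cases $\con{sig}$ and $\con{all}$ follow directly
  from the induction hypothesis. For $\con{pi}(c,b)$ we use that $d \at \up{c}\,x \in D^\circ$ for
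  $x \in [c]$. For $w = \con{tree}(c)$, an inner induction on $d \in D^\circ$ shows that $\br_w(d)$ and
  $\dn{w}\,d$ lie in $[w]$. Here the call $\dn{c'}\up{c}\,x$ returns an element of $[c']$ because $c'$ is
  total.

  We now show, by a second induction on $k$, that $k$ is total and that $\up{k} : [k] \to D^\circ$. The
  latter holds because the function nodes created by the clauses for $\up{k}$ carry constituents of
  $k$, and these are total. For totality we repeat the previous argument with $d \in D$. The only
  calls that involve a code $c'$ taken from $d$ occur in the cases $\con{pi}$ and $\con{tree}$. They
  have the form $\dn{c'}\up{c}\,x$, where $c$ is a constituent of $k$. By the induction hypothesis
  $\up{c}\,x \in D^\circ$, so these calls return elements of $[c']$ by~\eqref{eq:good}.

  Every code is therefore total. So $D^\circ = D$, and the claim about $\at$ follows.
\end{proof}

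\begin{notation}
  We write $d|c$ for $\up{c}\dn{c}\,d$.
\end{notation}

Unfolding the definitions gives the following facts, in which $d \sqsubseteq d'$ and $e$ are majorants and
$F : D \to D$.
\begin{align}
  \sz(d) &\leq \sz(d'), \qquad \ap(F,d,e) \sqsubseteq \ap(F,d',e),
  \label{eq:mono}\\
  e|(b\,i) &\sqsubseteq e|\con{all}(I,b) &&\text{for } i \in [I],
  \label{eq:all}\\
  (d|\con{pi}(c,b)) \at e &= (d \at (e|c))\,|\,(b\,x) &&\text{where } x = \dn{c}\,e,
  \label{eq:pi}\\
  e|\con{sig}(c,b) &= (e|c) \vee (e|(b\,x)) &&\text{where } x = \dn{c}\,e.
  \label{eq:sig}
\end{align}

\section{The glued model}
\label{sec:model}

\begin{definition}
  An \emph{assembly} is a set $A$ with a relation $d \Vdash a$ between $D$ and $A$, read ``$d$ majorizes
  $a$''. We require that every element has a majorant, and that $d \Vdash a$ and $d \sqsubseteq d'$ imply
  $d' \Vdash a$. An assembly is \emph{indiscrete} if every majorant majorizes every element.

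  A function $\sigma : A \to B$ is a \emph{morphism} if it has a \emph{tracker}. This is a program
  $t : D \to D$ such that $d \Vdash a$ implies $t\,d \Vdash \sigma(a)$.
\end{definition}

A tracker must be defined on all of $D$, including the majorants that majorize nothing.

We identify each $X \in V_\kappa$ with the indiscrete assembly on $X$. Every other assembly is represented
by the triple $(\kappa,A,\Vdash)$, which is not in $V_\kappa$. We write $\rk A$ for the rank of the
underlying set.

\begin{definition}
  A code $c$ \emph{bounds} an assembly $A$ if $\rk A \leq \rho(c)$, and $d \Vdash a$ implies $d|c \Vdash a$.
\end{definition}

By~\eqref{eq:all}, if some $b\,i$ bounds $A$, then so does $\con{all}(I,b)$.

\begin{definition}
  The assembly $\UU_0$ has underlying set $V_\kappa$, and $d \Vdash X$ when $\rk X \leq \sz(d)$. For
  $n \geq 1$, the assembly $\UU_n$ consists of the assemblies bounded by some element of $\Code_n$, and
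  $d \Vdash A$ when $\cd_n(d)$ bounds $A$.
\end{definition}

\begin{lemma}
  \label{lem:universes}
  Each $\UU_n$ is an assembly and an element of $\UU_{n+1}$. It is also a subset of $\UU_{n+1}$, and the
  inclusion is a morphism.
\end{lemma}
\begin{proof}
  Elements are majorized by suitable $\con{ord}(\alpha)$ or $\con{ty}(n,c)$. Upward closure follows
  from~\eqref{eq:mono} for $n = 0$, and from the observation about $\con{all}$ for $n \geq 1$.

  The code $\con{o}$ bounds $\UU_0$, because $\sz(d|\con{o}) = \sz(d)$. For $n \geq 1$, the code $\con{u}_n$
  bounds $\UU_n$. Indeed $\cd_n(d|\con{u}_n) = \cd_n(d)$, and the set representing an element of $\UU_n$
  has rank below $\rho(\con{u}_n)$.

  Every code bounds every element of $\UU_0$, so any program $D \to D$ tracks the first inclusion. The
  others are tracked by $\lambda d.\,\con{ty}(n+1,\cd_n(d))$.
\end{proof}

We now define a category with families. Its contexts are the assemblies of rank below $\kappa^+$, and its
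substitutions are morphisms. A \emph{type of level $n$} over $\Gamma$ is a morphism $A : \Gamma \to \UU_n$. By
Lemma~\ref{lem:universes} it is also a type of every higher level. A \emph{term} of $A$ is a family of
elements $a_\gamma \in A_\gamma$ with a tracker, that is, some $t : D \to D$ such that $d \Vdash \gamma$ implies
$t\,d \Vdash a_\gamma$. Thus the terms of $\UU_n$ are exactly the types of level $n$.

The context $\Gamma.A$ consists of the pairs $(\gamma,a)$ with $a \in A_\gamma$, and $d \Vdash (\gamma,a)$ when $d$
majorizes both $\gamma$ and $a$. The two projections are tracked by the identity, and a pair of maps is
tracked by the join of their trackers.

Trackers are not part of the data of a term. Every operation below is defined separately for each
$\gamma$, without reference to them. It therefore commutes with substitution, and its equations can be
checked on elements, where they are the usual set-theoretic ones. What needs proof is that trackers
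exist. We often use the following observation.
\begin{equation}
  \label{eq:free}
  \text{If every $A_\gamma$ is indiscrete, then every family of elements is a term of $A$.}
\end{equation}

\begin{notation}
  Let $A$ and $B$ be types of level $n \geq 1$ over $\Gamma$ and $\Gamma.A$, with trackers $s$ and $t$. For
  $d \in D$ we put
  \[
    c_d = \cd_n(s\,d), \qquad C_B(d) = \cd_n(t\,d), \qquad b_d = \lambda x.\,C_B(d \vee \up{c_d}\,x).
  \]
\end{notation}

We have $b_d : [c_d] \to \Code_n$ for every $d \in D$. If $d \Vdash \gamma$ and $e \Vdash a \in A_\gamma$, then
\begin{equation}
  \label{eq:family}
  e|c_d \Vdash a \qquad\text{and}\qquad b_d\,(\dn{c_d}\,e) \text{ bounds } B_{\gamma,a}.
\end{equation}

We code a function $f$ by its trace $\{(a,z) \mid z \in f(a)\}$, following Aczel~\cite{aczel99}. We code
a well-founded tree by its set of finite labelled paths. If $\mu \geq \omega$ bounds the ranks of $A$ and
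of all $B_a$, then any set of functions, pairs, equivalence classes or trees built from them has rank
below $\mu + \omega$. By~\eqref{eq:family} and the definition of $\rho$, the rank condition therefore holds
for every code exhibited below.

At level $0$, each type former will yield the indiscrete assembly on the usual set. Suppose that $A$
and $B$ have level $0$, with trackers $s$ and $t$. If $d \Vdash \gamma$, then $d \Vdash (\gamma,a)$ for
\emph{every} $a \in A_\gamma$. So the new type is tracked as a map into $\UU_0$ by
\begin{equation}
  \label{eq:small}
  \lambda d.\,\con{ord}\bigl(\con{jump}(\sz(s\,d),\sz(t\,d))\bigr).
\end{equation}
This takes the place of the inaccessibility of $\kappa$.

\begin{lemma}
  \label{lem:pi}
  Every level is closed under dependent products.
\end{lemma}
\begin{proof}
  For a function $f$ with $f(a) \in B_{\gamma,a}$ for all $a \in A_\gamma$, put $u \Vdash f$ when $e \Vdash a$ implies
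  $u \at e \Vdash f(a)$. Let $\Pi(A,B)_\gamma$ consist of the functions that have a majorant. Upward closure
  follows from~\eqref{eq:mono}. If all the $B_{\gamma,a}$ are indiscrete, this is the indiscrete assembly
  of all such functions. So~\eqref{eq:small} handles level $0$.

  At level $n \geq 1$, let $d \Vdash \gamma$. We claim that $\con{pi}(c_d,b_d)$ bounds $\Pi(A,B)_\gamma$. Suppose
  that $u \Vdash f$ and $e \Vdash a$. By~\eqref{eq:family}, we have $u \at (e|c_d) \Vdash f(a)$, and this
  persists after restriction to $b_d\,(\dn{c_d}\,e)$. By~\eqref{eq:pi} it follows that
  $u|\con{pi}(c_d,b_d) \Vdash f$. Hence $\lambda d.\,\con{ty}(n,\con{pi}(c_d,b_d))$ tracks the type.

  Application is tracked by $\at$. If $h$ tracks a term of $B$, then its abstraction is tracked by
  \[
    \lambda d.\,\con{fun}\bigl(c_d, \lambda x.\,h\,(d \vee \up{c_d}\,x)\bigr).
  \]
  Indeed, applying this majorant to $e \Vdash a$ gives $h\,(d \vee (e|c_d))$, and
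  $d \vee (e|c_d) \Vdash (\gamma,a)$.
\end{proof}

\begin{lemma}
  \label{lem:sigma}
  Every level is closed under dependent sums.
\end{lemma}
\begin{proof}
  Let $\Sigma(A,B)_\gamma$ consist of all pairs, with $e \Vdash (a,b)$ when $e \Vdash a$ and $e \Vdash b$. Pairing
  is tracked by $\vee$, and the projections by the identity. Level $0$ is handled by~\eqref{eq:small}.
  At level $n \geq 1$, if $d \Vdash \gamma$, then $\con{sig}(c_d,b_d)$ bounds $\Sigma(A,B)_\gamma$
  by~\eqref{eq:sig} and~\eqref{eq:family}. We note for later use that it also bounds $A_\gamma$.
\end{proof}

\begin{lemma}
  \label{lem:logic}
  The model supports booleans, $\Prop$, falsity, extensional equality and quotients. It validates
  excluded middle, propositional extensionality, small choice and the well-ordering axiom.
\end{lemma}
\begin{proof}
  The booleans are a two-element set in $V_\kappa$. A definition by cases is tracked by the join of the
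  trackers of its branches.

  Let $\Prop = \{\emptyset,\{\emptyset\}\} \in V_\kappa$. Its inclusion in $\UU_0$ is tracked by
  $\lambda d.\,\con{ord}(1)$. By~\eqref{eq:free}, every function into $\Prop$ is a morphism. A function whose
  values are all $\emptyset$ has trace $\emptyset$. Hence a product of propositions over any type is a
  proposition, and it is true exactly when all its factors are. Falsity is $\emptyset$, and a context
  containing a proof of it is empty. We interpret equality by equality of elements, which validates
  reflection.

  The connectives and quantifiers thus have their classical meaning, and $A \to A \to \Prop$ contains
  every relation on $A$. This gives excluded middle, propositional extensionality and the
  well-ordering axiom. By~\eqref{eq:free}, any choice function on $V_\kappa \setminus \{\emptyset\}$ interprets
  $\varepsilon$.

  The quotient $(A/R)_\gamma$ consists of the classes of the equivalence relation generated by $R_\gamma$. A
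  majorant of a class is a majorant of one of its members. Level $0$ is handled by~\eqref{eq:small}
  with $t = s$. At higher levels the quotient is bounded by $\con{all}(\two,\lambda i.\,c_d)$. The quotient
  map is tracked by the identity. A term that respects $R$ descends to the quotient with the same
  tracker.
\end{proof}

We turn to recursion. All its small forms follow from one lemma.

\begin{lemma}
  \label{lem:smallrec}
  Let $X$ and $P$ be types of level $0$ over $\Gamma$ and $\Gamma.X$. Let $\mathrm{ch}_\gamma(x,p) \in X_\gamma$ be given
  for $x \in X_\gamma$ and $p \in P_{\gamma,x}$. Suppose that for each $\gamma$ the relation
  ``$y = \mathrm{ch}_\gamma(x,p)$ for some $p$'' is well-founded. Let $C$ be a type of any level over $\Gamma.X$,
  with a term
  \[
    \Gamma,\ x : X,\ k : \textstyle\prod_{p : P(x)} C(\mathrm{ch}(x,p)) \vdash \mathrm{step}(x,k) : C(x).
  \]
  Then there is a unique term $\mathrm{rec}$ of $C$ with
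  $\mathrm{rec}(x) = \mathrm{step}(x, \lambda p.\,\mathrm{rec}(\mathrm{ch}(x,p)))$.
\end{lemma}
\begin{proof}
  Let $h$ track $\mathrm{step}$, and let $s$ track $X : \Gamma \to \UU_0$. Put $K(e) = \con{fun}(\con{o},\lambda z.\,e)$, so
  that $K(e) \at e' = e$ for every $e' \in D$. Define
  \[
    R(d,\delta) = h\,\Bigl(d \vee K\bigl(\textstyle\bigvee_{\beta \in \delta} R(d,\beta)\bigr)\Bigr).
  \]
  By induction on $\delta < \kappa$, we have $R(d,\delta) \in D$ for every $d \in D$.

  Fix $\gamma$. We show by well-founded induction on $x$ that the recursion equation defines
  $\mathrm{rec}(x)$, and that $R(d,\delta) \Vdash \mathrm{rec}(x)$ whenever $d \Vdash \gamma$ and $x$ has height at most
  $\delta$. Each $\mathrm{ch}_\gamma(x,p)$ has height below $\delta$. So $e = \bigvee_{\beta \in \delta} R(d,\beta)$ majorizes
  all values of the function $k = \lambda p.\,\mathrm{rec}(\mathrm{ch}_\gamma(x,p))$, and $K(e)$ majorizes $k$. In
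  particular $k$ belongs to the dependent product, so $\mathrm{step}(x,k)$ is defined. Since $X_\gamma$ is
  indiscrete, $d \vee K(e) \Vdash (\gamma,x,k)$, and the claim follows.

  If $d \Vdash \gamma$ and $\alpha = \sz(s\,d)$, then $X_\gamma \subseteq V_\alpha$. All heights are then below
  $J(\alpha,\alpha) < \kappa$. Hence $d \mapsto R(d,\con{jump}(\alpha,\alpha))$ tracks $\mathrm{rec}$.
\end{proof}

\begin{corollary}
  \label{cor:smallrec}
  The model supports $\WW_0$ and accessibility on small carriers, both with elimination into all
  universes.
\end{corollary}
\begin{proof}
  Let $\WW_0(A,B)_\gamma$ be the set of all well-founded trees. This is a type of level $0$
  by~\eqref{eq:small}. Its constructor and destructors are terms by~\eqref{eq:free}. For the
  eliminator, apply Lemma~\ref{lem:smallrec} with $P(\sup(a,f)) = B(a)$ and
  $\mathrm{ch}(\sup(a,f),b) = f(b)$.

  Since all predicates are present in the model, $\Acc_R$ denotes the well-founded part of $R$. For a
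  small carrier $A$, apply the lemma with $X = \sum_{a : A} \Acc_R(a)$ and
  $P(x) = \sum_{y : X} R\,y\,x$, taking $\mathrm{ch}$ to be the first projection.
\end{proof}

For a large W-type, no ordinal below $\kappa$ need bound the heights of the trees. We instead ask that
a majorant of a tree be a tree itself, and we recurse on the majorant.

\begin{lemma}
  \label{lem:w}
  For $n \geq 1$, the model supports $\WW_n$ with elimination into all universes.
\end{lemma}
\begin{proof}
  Fix $\gamma$. By recursion on well-founded trees, put $u \Vdash \sup(a,f)$ when $u \Vdash a$ and there is
  some $\con{fun}(c',g) \sqsubseteq u$ such that
  \begin{equation}
    \label{eq:tree}
    g\,(\dn{c'}\,e) \Vdash f(b) \quad\text{whenever } b \in B_{\gamma,a} \text{ and } e \Vdash (a,b).
  \end{equation}
  This relation is upward closed. Let $W_\gamma$ consist of the trees that have a majorant. It is closed
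  under taking subtrees.

  For $d \in D$, put $c = \con{sig}(c_d,b_d)$ and $w = \con{tree}(c)$. If $d \Vdash \gamma$, then $c$ bounds both
  $A_\gamma$ and $\Sigma(A,B)_\gamma$.

  \emph{Formation.} Let $d \Vdash \gamma$. We show by induction on trees that $w$ bounds $W_\gamma$. Suppose
  that $u \Vdash \sup(a,f)$, as witnessed by $\con{fun}(c',g) \sqsubseteq u$. The definitions of $\dn{w}$ and
  $\up{w}$ give $u|c \sqsubseteq u|w$, so $u|w \Vdash a$. They also give some $\con{fun}(c,g') \sqsubseteq u|w$
  with
  \[
    g'\,(\dn{c}\,e) = \bigl(g\,(\dn{c'}(e|c))\bigr)\,|\,w \qquad\text{for all } e \in D.
  \]
  If $e \Vdash (a,b)$, then $e|c \Vdash (a,b)$. The right-hand side then majorizes $f(b)$,
  by~\eqref{eq:tree} and the induction hypothesis. Hence $u|w \Vdash \sup(a,f)$.

  \emph{Introduction.} Suppose that $d \Vdash (\gamma,a,f)$, where $f$ lies in the function type
  $B_{\gamma,a} \to W_\gamma$. If $e \Vdash (a,b)$, then $d \at (e|c) \Vdash f(b)$. Therefore
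  \[
    d \vee \con{fun}(c,\lambda x.\,d \at \up{c}\,x) \Vdash \sup(a,f).
  \]

  \emph{Elimination.} Let $C$ be a type over $\Gamma.W$, and let $h$ track a term
  \[
    \Gamma,\ a : A,\ f : B(a) \to W,\ k : \textstyle\prod_{b : B(a)} C(f\,b) \vdash
    \mathrm{step}(a,f,k) : C(\sup(a,f)).
  \]
  For $d,u \in D$, write $q = C_B(d \vee u)$ and define
  \begin{align*}
    L_d(F,u) &= \con{fun}\bigl(q, \lambda x.\,\ap(F,u,u \vee \up{q}\,x)\bigr),\\
    R_d(u) &= h\,\bigl(d \vee u \vee L_d(\mathrm{id},u) \vee L_d(R_d,u)\bigr).
  \end{align*}
  The program $\ap(R_d,u,-)$ calls $R_d$ only on majorants $g\,y$ with $\con{fun}(c',g) \sqsubseteq u$ and
  $y \in [c']$. These precede $u$ in the generation of $D$. Induction on $u$ therefore gives
  $R_d : D \to D$ for every $d \in D$.

  We show by induction on $z \in W_\gamma$ that the usual recursion equation defines $\mathrm{rec}(z)$, and that
  $R_d(u) \Vdash \mathrm{rec}(z)$ whenever $d \Vdash \gamma$ and $u \Vdash z$. Let $z = \sup(a,f)$, with witness
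  $\con{fun}(c',g) \sqsubseteq u$. Then $q$ bounds $B_{\gamma,a}$. Given $e \Vdash b$, put $e' = u \vee (e|q)$, so that
  $e' \Vdash (a,b)$. For $F : D \to D$, we have by~\eqref{eq:mono}
  \[
    F\,(g\,(\dn{c'}\,e')) \sqsubseteq \ap(F,u,e') = L_d(F,u) \at e.
  \]
  Moreover $g\,(\dn{c'}\,e') \Vdash f(b)$ by~\eqref{eq:tree}. Taking $F = \mathrm{id}$ gives
  $L_d(\mathrm{id},u) \Vdash f$. Taking $F = R_d$ and using the induction hypothesis gives
  $L_d(R_d,u) \Vdash k$, where $k = \lambda b.\,\mathrm{rec}(f\,b)$. So $\mathrm{step}(a,f,k)$ is defined and is majorized
  by $R_d(u)$. Finally, $\lambda d.\,R_d(d)$ tracks $\mathrm{rec}$ as a term over $\Gamma.W$.
\end{proof}

\begin{theorem}
  \label{thm:model}
  $\ST_2$ proves that $\TT$ has a set-sized model with the following properties. The natural numbers
  are standard, $\Prop$ is the two-element set, and function types between small types contain all
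  functions.
\end{theorem}
\begin{proof}
  Theorem~\ref{thm:closed} provides $\kappa$. Lemmas~\ref{lem:universes}, \ref{lem:pi}, \ref{lem:sigma},
  \ref{lem:logic} and~\ref{lem:w}, together with Corollary~\ref{cor:smallrec}, provide all the
  structure of $\TT$. The whole model lies in $V_{\kappa^+ + \omega}$.
\end{proof}

\section{Consistency strength}
\label{sec:strength}

\subsection{The upper bound}

\begin{theorem}
  \label{thm:upper}
  $\ST_2$ proves $\Con(\TT)$. Every sentence of higher-order arithmetic that is provable in $\TT$ is
  provable in $\ST_2$.
\end{theorem}
\begin{proof}
  Work in $\ST_2$. Syntax can be interpreted in any category with families that has the corresponding
  structure~\cite{hofmann}, and so in the model of Theorem~\ref{thm:model}. Falsity denotes
  $\emptyset$, so it has no closed term. A sentence of higher-order arithmetic denotes its
  set-theoretic truth value, so it is true if it has a closed term.
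\end{proof}

\subsection{The lower bound}

We use Aczel's type $\mathbb{V} : \UU_1$ of sets as well-founded trees~\cite{aczel78}. We need the
following facts from~\cite[Section~2]{carneiro26}, none of which uses accessibility. With bisimilarity
as equality and with excluded middle, $\mathbb{V}$ satisfies Zermelo set theory with Foundation, and
Separation holds for all predicates. Separation, unions of small families, the rank function and the
hierarchy $\alpha \mapsto V_\alpha$ are given by terms. That Hartogs numbers are also given by terms is
noted in the introduction of~\cite{carneiro26}; we include the argument.

\begin{theorem}
  \label{thm:lower}
  $\CIC_0$ proves $\Con(\ST_1)$.
\end{theorem}
\begin{proof}
  Work in $\CIC_0$. Let $x : \mathbb{V}$ have elements $x_i$, indexed by a small type $X$. For a relation
  $R$ on $X$ and an accessible $i$, recursion on accessibility defines the ordinal
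  \[
    h(R,i) = \bigcup \{ h(R,j) + 1 \mid R\,j\,i \}.
  \]
  The pairs $(R,i)$ with $i$ accessible form a small type. So we may form the union $H(x)$ of all the
  ordinals $h(R,i)+1$.

  Suppose that $g$ injects $\alpha + 1$ into $x$. Let $R\,j\,i$ hold when $x_j = g(\xi)$ and $x_i = g(\eta)$
  for some $\xi < \eta \leq \alpha$. By induction on $\eta$, each index of $g(\eta)$ is accessible and has
  height $\eta$. So $\alpha \in H(x)$. The Hartogs number of $x$ is therefore given by the term
  \[
    \{ \alpha \in H(x \cup \{x\}) \mid \alpha \text{ injects into } x \}.
  \]
  Structural recursion on $\mathbb{V}$ now gives a term $\alpha \mapsto \aleph_\alpha$. Iterating it along the
  natural numbers and taking the union, we obtain $\lambda$ with $\aleph_\lambda = \lambda$.

  The rest is the standard theory of $L$~\cite[Chapter~II]{devlin}, carried out in $\mathbb{V}$. We need
  the levels $L_\xi$ for $\xi \leq \lambda + \omega$, their Skolem hulls, and the transitive collapses of these
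  hulls. All are defined by recursions that stay within the set $V_{\lambda+\omega+\omega}$, so Separation
  suffices and Replacement is not used.

  Let $\mu < \lambda$ be an infinite cardinal. By condensation, every subset of $L_\mu$ in $L_{\lambda+\omega}$
  belongs to $L_{\mu^+}$. Hence $L_\lambda$ satisfies Power Set and full Separation. Condensation also gives
  $L_{\mu^+} \prec_{\Sigma_1} L_\lambda$, so $L_\lambda$ satisfies $\Sigma_1$-Collection. By induction,
  $V_\alpha \cap L_\lambda \subseteq L_{\aleph_\alpha}$ for $\alpha < \lambda$. Since $\aleph_\alpha < \lambda$, the cumulative
  hierarchy exists in $L_\lambda$ and exhausts it. The constructible well-ordering gives Choice, and the
  remaining axioms are immediate. Thus $L_\lambda$ is a model of $\ST_1$, and $\Con(\ST_1)$ follows from the
  soundness of first-order logic.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

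\begin{corollary}
  \label{cor:noreplacement}
  If $\ST_2$ is consistent, then $\TT$ does not prove $\Con(\ST_2)$. In particular, $\TT$ does not prove
  that every functional relation on a set has an image in $\mathbb{V}$.
\end{corollary}
\begin{proof}
  Otherwise $\ST_2$ would prove its own consistency, by Theorem~\ref{thm:upper}. The existence of all
  such images would make $\mathbb{V}$ a model of $\ZF$.
\end{proof}

Let $\CIC_{i,j}$ extend $\CIC_0$ by letting accessibility on carriers of level at most $i$ eliminate
into types of level at most $j$.

\begin{corollary}
  \label{cor:dichotomy}
  Assume that $\ZF$ is consistent. Then $\CIC_{i,j}$ proves $\Con(\ZF)$ if and only if $i \geq 1$ and
  $j \geq 1$.
\end{corollary}
\begin{proof}
  Carneiro's proof of $\Con(\ZF)$ from excluded middle~\cite{carneiro26} uses a carrier in $\UU_1$ and
  eliminates into $\UU_1$. This gives one direction.

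  For the other, note that $\CIC_{0,j} = \CIC_0$. The theory $\CIC_{i,0}$ is also interpretable in $\TT$.
  Given a recursion with values in small types, define its graph impredicatively, as the least
  relation closed under the step function. By induction on accessibility, the graph assigns a unique
  value to each accessible element. The operator $\varepsilon$ selects these values, both within the
  induction and at the end, and the computation rule holds by equality reflection. In both cases
  Corollary~\ref{cor:noreplacement} applies.
\end{proof}

\end{document}
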